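\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sS}{\mathscr S}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
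\renewcommand{\Im}{\operatorname{Im}}

\title{CY/LG Correspondence for $tt^*$ Structures in All Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang and Yan identified the $tt^*$ structure on the invariant $L^2$ harmonic forms of a homogeneous polynomial of degree $n$ on $\C^n$ with the one on the primitive cohomology of the associated Calabi--Yau hypersurface. We prove this correspondence for Calabi--Yau gauged linear sigma models with arbitrary reductive gauge group. All orbifold phases with compact critical locus have isomorphic $tt^*$ structures, twisted sectors included, and in a geometric phase this structure is the full Chen--Ruan cohomology of the Calabi--Yau. This covers weighted hypersurfaces, nonabelian Landau--Ginzburg orbifolds and the hybrid models of complete intersections. For weighted hypersurfaces of any degree we also give an explicit isometry, which integrates a harmonic form along the $\C^*$-orbits in the zero fibre.
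\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

According to Witten \cite{Wi}, a sigma model on a Calabi--Yau (CY) variety and a Landau--Ginzburg (LG) model can arise as two phases of one gauged linear sigma model, that is, as two GIT quotients of one representation. Their B-models should therefore agree. In genus zero the structure to be compared is the $tt^*$ geometry of Cecotti--Vafa \cite{CV}; see also Hertling \cite{He}. On the CY side it is a variation of Hodge structure with its Hodge metric. On the LG side it lives on the $L^2$ harmonic forms of a twisted Laplacian, whose theory was developed by Klimek--Lesniewski \cite{KL}, Fan \cite{Fan} and Li--Wen \cite{LW}. The hard parts of the comparison are the real structure and the metric, since the Jacobi ring sees neither.

For a homogeneous polynomial of degree $n$ in $n$ variables the comparison is known. After the work of Carlson--Griffiths \cite{CG} and Cecotti \cite{Ce}, Fan--Lan--Yang \cite{FLY1} matched everything except the real structures. Tang--Yan \cite{TY} obtained the full isomorphism with the primitive middle cohomology. Fan--Lan--Yang \cite{FLY2} gave another isomorphism, for a modified structure on the CY side, and a partial correspondence in other degrees. The recent genus-one theorem of Tang--Yan \cite{TY2} is set in the same generality as \cite{TY}.

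For other models, the results we know concern state spaces defined by topology or algebra. Chiodo--Ruan \cite{CR} identified the state spaces of weighted hypersurfaces with diagonal symmetries, Chiodo--Nagel \cite{CN} treated complete intersections, and Mukai \cite{Mu} studied nonabelian symmetries. The relevance of $K$-equivalence to such statements appears in \cite{CN} and in Chiodo--Kalashnikov \cite{CK}. These works do not involve harmonic forms or the $L^2$ metric.

Here we prove the correspondence for the analytic $tt^*$ structures in all of these settings. The starting point is that the twisting disappears on the zero fibre of the potential $W$. A harmonic form restricts to a closed form on $\{W=0\}$, and its average over the circle action has pure Hodge type there. Restriction thus respects the real structure, the Hodge decomposition and the flat connection at once. No transition matrix between two kinds of periods has to be computed.

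\subsection{$tt^*$ structures on the Calabi--Yau side}

\begin{defn}
A \emph{graded $tt^*$ structure} on a complex manifold $M$ consists of a Hermitian bundle $(K,h)$, an orthogonal decomposition $K=\bigoplus_{P,Q\in\Q}K^{P,Q}$, a flat connection $\nabla$, and a flat antiunitary involution $\kappa$ with $\kappa K^{P,Q}=K^{Q,P}$. We require
\[
\nabla=D+\bar D+C+\bar C,
\]
where $D+\bar D$ is a unitary connection preserving the decomposition, $C$ is a $(1,0)$-form with values in endomorphisms of bidegree $(-1,1)$, and $\bar C$ is its adjoint.
\end{defn}

Conjugating $\nabla$ by $z^P$ shows that $D+\bar D+z^{-1}C+z\bar C$ is flat for all $z\in\C^*$. Forgetting the grading therefore gives a $tt^*$ structure in the sense of \cite[Definition 1.1]{TY}. Isomorphisms preserve $\kappa,h,D,\bar D,C,\bar C$, and also the bidegree unless we call them ungraded. We write $K(-c)$ for $K$ with bidegrees raised by $(c,c)$.

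An \emph{orbifold} is a smooth separated Deligne--Mumford stack of finite type over $\C$. Its \emph{sectors} are the connected components of its inertia stack. Let $X_u$, $u\in M$, be a smooth family of suborbifolds of a projective orbifold with a fixed K\"ahler class. The Chen--Ruan cohomology
\[
H_{\CR}(X_u)=\bigoplus_{\text{sectors }g}H^*(X_{u,g})(-\age g)
\]
is a graded $tt^*$ structure, with the Gauss--Manin connection, complex conjugation on each sector, and the Hodge metric.

\subsection{State spaces of LG models}

Let $Z$ be an affine variety with a $\C^*$-action such that $\cO(Z)=\bigoplus_{j\ge0}\cO(Z)_j$ and $\cO(Z)_0=\C$. Let $o$ be its vertex.

\begin{defn}
An \emph{LG space} over $Z$ is a connected orbifold $Y=[U/G]$, together with a $\C^*$-action on $U$ commuting with $G$ and an equivariant map $\pi:Y\to Z$ for which the coarse space of $Y$ is projective over $Z$. A \emph{family of potentials} of weight $\ell>0$ is a morphism $u\mapsto W_u$ from a smooth connected variety $M$ to $\cO(Z)_\ell$ such that each $W_u$ has compact critical locus on $Y$.
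\end{defn}

We equip $Y$ with an \emph{admissible} K\"ahler metric (Definition \ref{def:adm}). Such metrics always exist, and the flat metric used in \cite{TY} is one. Put
\[
\varphi=W+\bar W,\qquad d_W=e^{-\varphi}\,d\,e^{\varphi},\qquad \Delta=d_Wd_W^\dagger+d_W^\dagger d_W .
\]
Let $\bH(Y)$ be the space of $L^2$ forms killed by $\Delta$, and let $\Pi$ be the projection onto it. Let $\cH(Y)\subset\bH(Y)$ be the part invariant under $\mu_\ell\subset\C^*$. As in \cite{Fan,TY}, $\kappa$ is complex conjugation, $h$ is the $L^2$ product, and
\begin{equation}\label{eq:ops}
D+\bar D=\Pi\circ d_M,\qquad C=\Pi\circ(\partial_MW),\qquad \bar C=\Pi\circ\overline{(\partial_MW)} .
\end{equation}
The bigrading comes from the circle action (\S\ref{sec:u1}). Every sector $Y_g$ is again an LG space, and the full state space is
\[
\cH_{\orb}(Y)=\bigoplus_g\cH(Y_g)(-\age g).
\]

\subsection{Main theorems}

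We begin with the explicit result. Let $n\geq3$, and let $a_1,\dots,a_n$ be coprime positive weights with $2a_i\le\ell$. Let $M$ be the space of all polynomials $f$ of weighted degree $\ell$ with an isolated critical point, and let $X_f\subset\PP(a)$ be the hypersurface of $f$. Give $\C^n$ the flat metric. For $w\in\cH(\C^n)$, integration along the fibres of the $\C^*$-bundle $\{f=0\}\setminus0\to X_f$ gives a closed form $I(w)$ on $X_f$.

\begin{thm}\label{thm:hyp}
The map
\[
\ell^{-1/2}I:\cH(\C^n)\longrightarrow H^{n-2}_{\prim}(X_f)(-1)
\]
is an isomorphism of graded $tt^*$ structures over $M$. Moreover, the bundle $\bH(\C^n)$ of all harmonic forms has an ungraded isomorphism with
$H^{n-2}_{\prim}(X_f)\oplus H^{n-1}_{\prim}(X_{f+x^\ell})$, where $x$ is a new variable of weight $1$.
\end{thm}

For $a_i=1$ and $\ell=n$, the first statement recovers \cite[Theorem 1.4]{TY}. No Calabi--Yau condition is needed here.

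An LG space has a natural projective compactification $\bar Y=Y\sqcup Y_\infty$ (\S\ref{sec:cpt}). Write $\bar Y_0$ for the closure of $Y_0=\{W=0\}$. Two LG spaces over $Z$ are \emph{$K$-equivalent} if there are an orbifold $\tilde Y$ and proper birational morphisms $\tilde Y\to Y_1$, $\tilde Y\to Y_2$ over $Z$ with $K_{\tilde Y/Y_1}=K_{\tilde Y/Y_2}$.

\begin{thm}\label{thm:gen}
Let $Y$ be an LG space with a family of potentials and an admissible metric.
\begin{enumerate}
\item The bundle $\cH^k(Y)$ is a graded $tt^*$ structure. For each $u$, restriction of harmonic forms to the zero fibre gives an exact sequence of pure real Hodge structures
\begin{equation}\label{eq:ses}
0\to\cH^k(Y)\to H^k(\bar Y_0)\to H^k(Y_\infty)\to0 .
\end{equation}
Over a dense Zariski open subset of $M$ it is a sequence of local systems.
\item Suppose that $Y_1,Y_2$ are $K$-equivalent and that $W_u$ is a family of potentials on both. Then $\cH_{\orb}(Y_1)\cong\cH_{\orb}(Y_2)$ as graded $tt^*$ structures over $M$, for any admissible metrics.
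\end{enumerate}
\end{thm}

In particular $\cH_{\orb}(Y)$ does not depend on the metric, up to isomorphism.

A \emph{gauged linear sigma model} is a representation $V$ of a reductive group $G$, with a commuting linear $\C^*$-action for which $Z=V/\!/G$ is graded as above. It is \emph{Calabi--Yau} if $\det V$ is trivial on the identity component $G^0$. A \emph{phase} is a quotient $Y=[V^{ss}(\theta)/G]$, for a character $\theta$ with $V^{ss}(\theta)=V^s(\theta)\neq\emptyset$. It is an LG space over $Z$. With the usual convention that $\mu_\ell$ acts on $V$ through $G$, we have $\cH=\bH$ in every sector.

A phase is \emph{geometric} if $Y=\Tot(E^\vee)$ for a bundle $E$ of rank $c$ on a projective orbifold $B$, and $\tau\in\C^*$ acts on the fibres by $p\mapsto\tau^\ell p$. Then $W_u=\langle p,s_u\rangle$ for a section $s_u$ of $E$. The critical locus is compact exactly when $s_u$ is transverse to zero, and we put $X_u=\{s_u=0\}$. If a geometric phase exists, the condition on the grading of $Z$ is automatic, since $\cO(Z)\subset\bigoplus_jH^0(B,\mathrm{Sym}^jE)$.

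\begin{thm}[CY/LG correspondence]\label{thm:main}
Let $Y_1,Y_2$ be phases of a Calabi--Yau gauged linear sigma model, with admissible metrics, and let $W_u$, $u\in M$, be a family of potentials on both. Then $\cH_{\orb}(Y_1)\cong\cH_{\orb}(Y_2)$. If $Y_2$ is geometric, then
\[
\cH_{\orb}(Y_1)\cong H_{\CR}(X_u)(-c)
\]
as graded $tt^*$ structures over $M$. If $G^0$ is a torus, a family of potentials on one phase is a family of potentials on every phase. In that case $M$ can be the space of all transverse sections of $E$ that come from $\cO(Z)_\ell$.
\end{thm}

\begin{cor}\label{cor:ex}
Let $a_1,\dots,a_n$ be coprime positive weights.
\begin{enumerate}
\item Let $\ell=\sum a_i$, and let $\Gamma\subset GL_n(\C)$ be any finite group that commutes with $\C^*$ and contains $\mu_\ell$. Over the space of all $\Gamma$-invariant polynomials $f$ of degree $\ell$ with an isolated critical point,
\[
\cH_{\orb}([\C^n/\Gamma])\cong H_{\CR}\big([X_f/(\Gamma/\mu_\ell)]\big)(-1).
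\]
\item Let $\ell_1+\dots+\ell_c=\sum a_i$. Let $Y$ be the hybrid model $\Tot\big(\bigoplus_i\cO(-a_i)\to\PP(\ell_1,\dots,\ell_c)\big)$ with $W=\sum p_jf_j$, $\deg f_j=\ell_j$. Over the space of all quasi-smooth complete intersections $X=\{f_1=\dots=f_c=0\}\subset\PP(a)$, we have $\cH_{\orb}(Y)\cong H_{\CR}(X)(-c)$.
\item In Theorem \ref{thm:main}, suppose that $X_u$ is connected, with trivial canonical bundle and trivial generic stabilizer. Then $\cH_{\orb}(Y_1)^{\dim X+c,\,c}$ is a line bundle, and for any local holomorphic frame $w_0$ the form $-\partial\bar\partial\log h(w_0,w_0)$ is the Weil--Petersson metric of the family $X_u$.
\end{enumerate}
\end{cor}

\begin{rem}
Unlike the map in Theorem \ref{thm:hyp}, the isomorphism between two phases is not claimed to be canonical. When $G^0$ is nonabelian we do not prove that compactness of the critical locus in one phase forces it in the others; the theorem then holds where both are compact. Quotients with strictly semistable points are not considered.
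\end{rem}

\subsection{Organization}

In \S\ref{sec:geo} we describe the geometry at infinity and the admissible metrics. In \S\ref{sec:def} we construct the $tt^*$ structure and its underlying local system. Period integrals are studied in \S\ref{sec:per}, where Theorem \ref{thm:gen}(1) is proved. The remaining main results are proved in \S\ref{sec:cor}. Appendix \ref{app:est} contains the analytic estimates, and Appendix \ref{app:crit} compares critical loci in different phases.

\section{The Geometry at Infinity}\label{sec:geo}

The cohomology of an orbifold means that of its coarse space, with coefficients in a field of characteristic zero. Local arguments are made in uniformizing charts and then averaged. We often drop $u$ from the notation.

\subsection{Three partial compactifications}\label{sec:cpt}

Let $\Sigma=\pi^{-1}(o)$. Choose homogeneous generators $z_j$ of $\cO(Z)$, of weights $m_j$, and a common multiple $m$ of the $m_j$. Define $r$ by $r^{2m}=\sum|z_j|^{2m/m_j}$. This is a proper function on $Y$ with zero set $\Sigma$, and $r(\tau y)=|\tau|r(y)$.

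\smallskip\noindent\emph{The projective compactification.} Let $\C^*$ act with weight one on a line with coordinate $t$, and put
\[
\bar Y=\big[\big((Y\times\C)\setminus(\Sigma\times0)\big)/\C^*\big].
\]
Its coarse space is projective over $\operatorname{Proj}\cO(Z)[t]$, hence projective. It is the union of $Y=\{t\ne0\}$ and the smooth divisor $Y_\infty=[(Y\setminus\Sigma)/\C^*]$. A local slice for the $\C^*$-action gives coordinates $(x,t)$ near $Y_\infty$ in which
\begin{equation}\label{eq:loc}
W=s(x)\,t^{-\ell},\qquad r\asymp|t|^{-1}.
\end{equation}
The critical locus is $\C^*$-invariant, so it is compact exactly when it lies in $\Sigma$. Hence $s$ and $ds$ have no common zero, and $X_\infty=\{s=0\}\subset Y_\infty$ is smooth.

\smallskip\noindent\emph{The fibrewise compactification.} Let $\cY\subset\bar Y\times\C$ be the closure of the graph $\{W=\lambda\}$. Near $Y_\infty$ it is given by $s(x)=\lambda t^\ell$. So $\cY$ is smooth, $\cY=Y\sqcup(X_\infty\times\C)$, and $\lambda:\cY\to\C$ is proper and $\C^*$-equivariant. The fibre over $0$ is $\bar Y_0$. The fibre $\bar F$ over $-1$ is the closure of $F=W^{-1}(-1)$. The projection $(y,t)\mapsto y$ identifies the coarse space of $\bar F/\mu_\ell$ with that of $Y_\infty$.

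\smallskip\noindent\emph{The real compactification.} Put $S=\{r=1\}$, so that $Y\setminus\Sigma=S\times(0,\infty)$. Adding $S\times\{\infty\}$ gives a compact orbifold $\hat Y$ with boundary $S$ and boundary coordinate $1/r$. We have $\varphi=r^\ell\phi$ for a function $\phi$ on $S$, and $0$ is a regular value of $\phi$. Let $S_{\le}$, $S_{\ge}$, $S_>$ be the subsets of the boundary where $\phi\le0$, $\phi\geq0$, $\phi>0$. The set $S_\le$ is homotopy equivalent to its interior, and hence to $\{\Re W<0\}$ and to $F$. So
\begin{equation}\label{eq:rel}
H^k(\hat Y,S_\le)\cong H^k(Y,F).
\end{equation}

Let $\sS$ be the Fr\'echet space of \emph{Schwartz forms}, the smooth forms on $\hat Y$ vanishing to infinite order along $S$. Extension by zero makes them smooth on $\bar Y$ and on $\cY$.

\subsection{Admissible metrics}

\begin{defn}\label{def:adm}
A complete $S^1$-invariant K\"ahler metric on $Y$ is \emph{admissible} if:
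\begin{enumerate}
\item in a finite atlas of $\hat Y$, the metric tensor, its inverse, and each of their derivatives are bounded by a power of $1+r$;
\item as $r\to\infty$, locally uniformly in $u$, we have $|dW|\ge r^\delta$ for some $\delta>0$, and $|\Hess W|=o(|dW|^2)$.
\end{enumerate}
\end{defn}

\begin{lem}
Admissible metrics exist, and they restrict to admissible metrics on the sectors. If $2a_i\le\ell$ for all $i$, an invariant flat metric on $[\C^n/\Gamma]$ is admissible.
\end{lem}

\begin{proof}
Take an invariant K\"ahler form $\omega_0$ on $\bar Y$. For small $\epsilon>0$, the form
$\omega_0-\epsilon\,i\partial\bar\partial\log\log(e^2+r^{2m})$
is a complete metric of Poincar\'e type, and it satisfies (1). In the frame $t\log|t|\,\partial_t,\ \partial_{x_j}$, the metric, its inverse and its connection coefficients are bounded. By \eqref{eq:loc}, $|dW|\gtrsim|t|^{-\ell}$ and $|\Hess W|\lesssim|t|^{-\ell}\log^2|t|$. This gives (2).

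Sectors are totally geodesic, and the normal derivatives of $W$ vanish along them. This proves the second claim.

On $\C^n$, the function $\sum_i|\partial_if|\,r^{a_i-\ell}$ is scale invariant and nowhere zero. So for $r\geq1$ we have $|df|\gtrsim r^{\ell/2}$, while $|\Hess f|\lesssim r^{\ell-2}$. Condition (1) is clear.
\end{proof}

\section{Deformation Theory and $tt^*$ Geometry}\label{sec:def}

\subsection{Hodge decomposition}

The following is a form of the Hodge theorem of \cite{KL,Fan} that keeps track of decay. It is proved in Appendix \ref{app:est}. Let $\mathsf G$ be the Green operator.

\begin{prop}\label{prop:hodge}
\begin{enumerate}
\item The operator $\Delta$ is essentially self-adjoint with discrete spectrum. Harmonic forms are Schwartz, and $\mathsf G$ preserves $\sS$. Hence $\bH^k\cong H^k(\sS,d_W)$.
\item If $\dim\bH$ is locally constant in $u$, then $\Pi$ and $\mathsf G$ take smooth families of Schwartz forms to smooth families of Schwartz forms.
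\end{enumerate}
\end{prop}

Let $\mathscr A$ be the complex of smooth forms on $\hat Y$ that vanish near $S_\le$. It computes $H^*(\hat Y,S_\le)$ and is contained in $e^\varphi\sS$. The next proof is a local computation of the kind used for rapid decay cohomology \cite{Hi}. For related comparisons see \cite{DY,FW}.

\begin{prop}\label{prop:betti}
The inclusion $(\mathscr A,d)\subset(e^\varphi\sS,d)$ is a quasi-isomorphism. Hence $w\mapsto e^\varphi w$ gives a real isomorphism $\bH^k\cong H^k(\hat Y,S_\le)$.
\end{prop}

\begin{proof}
Both complexes are global sections of complexes of fine sheaves on $\hat Y$, and these agree over $Y$. It suffices to show that the stalk complex of $e^\varphi\sS$ at $y\in S$ has cohomology $\C$ in degree zero if $\phi(y)>0$, and is acyclic otherwise.

We use the homotopy operators of the Poincar\'e lemma, always integrating in a direction in which $\varphi$ increases. After division by $e^{\varphi}$, their kernels contain a factor $e^{\varphi(y'')-\varphi(y')}\le1$, where $y''$ is the integration variable. Differentiation costs only powers of $r$.

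If $\phi(y)<0$, integrate radially from $r=\infty$. This preserves $e^\varphi\sS$ and contracts the complex.

If $\phi(y)>0$, integrate radially from a fixed radius $R$. This also preserves $e^\varphi\sS$: the range below $r/2$ contributes an exponentially small term, and the range above $r/2$ inherits the decay. The complex retracts onto the de Rham complex of a ball in $S$.

If $\phi(y)=0$, use $\phi$ as a coordinate on $S$ and integrate along it from $\phi=-\epsilon$. On $\{\phi>-\epsilon\}$, a closed form thereby becomes cohomologous to the pull-back of its restriction to $\{\phi=-\epsilon\}$. By the first case, that restriction has a primitive in $e^{-\epsilon r^\ell}\sS$. The pull-back of this primitive lies in $e^\varphi\sS$.
\end{proof}

Since $0$ is a regular value of every $\phi_u$, the pair $(\hat Y,S_\le)$ is locally constant in $u$ up to diffeomorphism. So Proposition \ref{prop:hodge}(2) applies, and $\bH$ is a smooth bundle on $M$.

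\subsection{The $U(1)$ action and the $tt^*$ structure}\label{sec:u1}

Write $d_W=\bar\partial_W+\partial_W$, where $\bar\partial_W=\bar\partial+dW\wedge$ and $\partial_W=\partial+d\bar W\wedge$. The twisted K\"ahler identities \cite[Chapter 2]{Fan} are local, and they give
\begin{equation}\label{eq:kahler}
\Delta=2\{\bar\partial_W,\bar\partial_W^\dagger\},\qquad[\Delta,\omega\wedge]=0,\qquad *\Delta_W=\Delta_{-W}*.
\end{equation}

We use the bigrading of \cite[\S3.4]{TY}. A form $\alpha$ has weight $j$ if $\theta^*\alpha=\theta^j\alpha$ for all $\theta\in S^1$. A $(p,q)$-form of weight $j$ is given the bidegree
\[
(P,Q)=(p-j/\ell,\ q+j/\ell).
\]
The unitary operators $\theta^{\ell p}(\theta^{-1})^*$ commute with $\bar\partial_W$, hence with $\Delta$. So $\bH$ is orthogonally bigraded, and $\cH$ is the part with integral bidegrees. We shall use the following fact repeatedly:
\begin{equation}\label{eq:avg}
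\text{if $w$ has bidegree $(P,Q)$, its $S^1$-average is its component of type $(P,Q)$.}
\end{equation}

\begin{prop}\label{prop:tt}
With the operators \eqref{eq:ops}, $\bH$ and $\cH$ are graded $tt^*$ structures. If $w_\tau$ is parallel along a smooth path $u(\tau)$, there is a smooth family $\beta_\tau\in\sS$ such that
\[
\Xi=e^{\varphi}(w_\tau+d\tau\wedge\beta_\tau)
\]
is closed on $Y\times[0,1]$.
\end{prop}

\begin{proof}
We have $\nabla=\Pi\circ e^{-\varphi}d_Me^{\varphi}$. For real coordinates $u_i$ on $M$, the operators $e^{-\varphi}\partial_{u_i}e^\varphi$ commute with one another and with $d_W$. By Proposition \ref{prop:hodge}, $\nabla$ is the connection they induce on $H(\sS,d_W)$. So it is flat and real.

The connection $\Pi\circ d_M$ is unitary and preserves bidegrees. Multiplication by $\partial_MW$ has bidegree $(-1,1)$, and its adjoint is multiplication by the conjugate.

If $w_\tau$ is parallel, then $(\partial_\tau+\partial_\tau\varphi)w_\tau=d_W\beta_\tau$, where $\beta_\tau=d_W^\dagger\mathsf G(\partial_\tau+\partial_\tau\varphi)w_\tau$. This equation says that $d\Xi=0$.
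\end{proof}

The next lemma is the usual uniqueness of polarizations.

\begin{lem}\label{lem:metric}
If two graded $tt^*$ structures are related by a bundle isomorphism that preserves $\nabla$, $\kappa$ and the bigrading, then they are isomorphic.
\end{lem}

\begin{proof}
We may assume that they differ only in their metrics, with $h_2=h_1(A\,\cdot,\cdot)$. The operator $A$ is positive, real and of bidegree $(0,0)$. The operators $D,\bar D,C,\bar C$ are determined by $\nabla$ and the bigrading. As $D+\bar D$ is unitary for both metrics, $A$ is parallel for it. As $\bar C$ is adjoint to $C$ for both metrics, $A$ commutes with $C$ and $\bar C$. Then $A^{1/2}$ has the same properties, and it is an isometry from $h_2$ to $h_1$.
\end{proof}

\section{Period Integrals and the Riemann Bilinear Formula}\label{sec:per}

\subsection{Restriction to the zero fibre}

The map $\lambda$ is proper, and the positive reals shrink $\cY$ into any neighbourhood of $\bar Y_0$. Hence $H^k(\cY)\cong H^k(\bar Y_0)$. This mixed Hodge structure has weights $\ge k$ because $\cY$ is an orbifold, and weights $\le k$ because $\bar Y_0$ is projective \cite[8.2.4]{De}. So it is pure. In the same way $H^k(Y)\cong H^k(\Sigma)$ is pure of weight $k$, and by Poincar\'e duality so is $H^k_c(Y)$.

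On $\cY$ the function $\varphi=\lambda+\bar\lambda$ is smooth. For $w\in\cH^k$ we can therefore define
\[
\rho(w)=[e^\varphi w]\in H^k(\cY)=H^k(\bar Y_0).
\]
This is the restriction map in \eqref{eq:ses}. The second map in \eqref{eq:ses} is the restriction $H^k(\cY)\to H^k(\bar F)^{\mu_\ell}=H^k(Y_\infty)$, which is a morphism of Hodge structures.

\begin{proof}[Proof of Theorem \ref{thm:gen}(1)]
The first assertion is Proposition \ref{prop:tt}. The rest takes four steps.

\emph{Step 1: a long exact sequence.} Put $Y_-=W^{-1}((-\infty,0])$ and $\cY_-=\lambda^{-1}((-\infty,0])$. We claim that the natural maps
\[
H^k(\hat Y,S_\le)=H^k_c(\hat Y\setminus S_\le)\longrightarrow H^k_c(Y_-)\longrightarrow H^k_c(\cY_-)
\]
are isomorphisms. The complement of $Y_-$ in $\hat Y\setminus S_\le$ is the union of two locally closed sets. One is $\{\Re W>0\}\cup S_>\cong S_>\times(0,\infty]$. The other is $\{\Re W\le0,\ \Im W\ne0\}$, which the $\C^*$-action identifies with two copies of $F\times(0,\infty)\times[0,1)$. The complement of $Y_-$ in $\cY_-$ is $X_\infty\times(-\infty,0]$. Each of these sets has a half-open interval as a factor, so its compactly supported cohomology vanishes. This proves the claim.

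The space $\cY_-$ is the union of a compact set and the cylinder $\bar F\times(-\infty,-1]$, and it has the cohomology of $\bar Y_0$. So there is a $\mu_\ell$-equivariant exact sequence
\[
\cdots\to H^k_c(\cY_-)\to H^k(\cY)\to H^k(\bar F)\to H^{k+1}_c(\cY_-)\to\cdots.
\]
By Proposition \ref{prop:betti}, $e^\varphi w=\eta+d(e^\varphi\beta)$ with $\eta\in\mathscr A$ and $\beta\in\sS$. All three terms extend smoothly by zero to $\cY$. So the first arrow is $w\mapsto[e^\varphi w]$. The group $\mu_\ell$ acts trivially on $H^k(\cY)$, since $\C^*$ is connected. Taking invariants gives
\[
\cdots\to\cH^k\xrightarrow{\ \rho\ }H^k(\cY)\to H^k(Y_\infty)\to\cH^{k+1}\to\cdots.
\]

\emph{Step 2: the sequence splits into short ones.} The homotopy $(y,t)\mapsto(y,\epsilon t)$ deforms the inclusion $\bar F\subset\bar Y$ into the composite $\bar F\to Y_\infty\subset\bar Y$. So the composite $H^k(\bar Y)\to H^k(\cY)\to H^k(Y_\infty)$ is the ordinary restriction. It is onto, because the next map $H^k(Y_\infty)\to H_c^{k+1}(Y)$ goes from weight $k$ to weight $k+1$. Hence \eqref{eq:ses} is exact.

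\emph{Step 3: Hodge types.} The map $\rho$ is clearly real. Let $w$ have bidegree $(P,Q)$. Choose a smooth projective variety $T$ with a surjective morphism $\nu:T\to\bar Y_0$, by resolving a finite cover of the stack by a scheme \cite[Proposition 2.6]{Vi}. The kernel of $\nu^*$ on $H^k(\bar Y_0)$ is the part of weight $<k$ \cite[8.2.5]{De}, so $\nu^*$ is injective.

The class $\rho(w)$ is also represented by the $S^1$-average of $e^\varphi w$ on $\cY$. Every rotation of $\varphi$ vanishes on $\bar Y_0$. By \eqref{eq:avg}, the pull-back of this average to $T$ is therefore the pull-back of the $(P,Q)$-component of $w$. This is a smooth closed form of pure type on a compact K\"ahler manifold. So $\nu^*\rho(w)\in H^{P,Q}(T)$, and hence $\rho(w)\in H^{P,Q}(\bar Y_0)$.

\emph{Step 4: flatness.} Over a dense Zariski open subset of $M$, the triples $(\cY_u,\bar Y_{0,u},\bar F_u)$ form a topologically locally trivial family. Along a path in this subset, the form $\Xi$ of Proposition \ref{prop:tt} extends to a smooth closed form on the total space of the $\cY_{u(\tau)}$. So $\rho(w_\tau)$ is parallel for the Gauss--Manin connection.
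\end{proof}

\subsection{Integration along fibres}

\begin{lem}\label{lem:I}
Let $X_u$ be a smooth family of projective orbifolds, with a family of vector bundles $N_u\to X_u$ of rank $c$. Let $b:N_u\to\{W_u=0\}\subset Y$ be a holomorphic family of proper maps, equivariant for a $\C^*$-action that scales the fibres of $N_u$ with positive weight. Then
\[
I(w)=\Big[\int_{N_u/X_u}b^*w\Big]
\]
defines a map $\cH^k(Y)\to H^{k-2c}(X_u)(-c)$ that preserves $\nabla$, $\kappa$ and the bigrading.
\end{lem}

\begin{proof}
Since $\varphi\circ b=0$, the form $b^*w=b^*(e^\varphi w)$ is closed. It decays rapidly along the fibres, so its fibre integral is closed. The map $I$ is real. Fibre integration is unchanged by $S^1$-averaging, so by \eqref{eq:avg} it takes bidegree $(P,Q)$ to type $(P-c,Q-c)$. Finally, the fibre integral of $b^*\Xi$ is a closed form on the total space of the $X_{u(\tau)}$ that restricts to $I(w_\tau)$ on each member. This gives flatness.
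\end{proof}

Now let $Y=\Tot(E^\vee)$ be an LG space with the fibrewise action, where $E\to B$ has rank $c$. Let $W=\langle p,s\rangle$, where $s$ is transverse with zero locus $X$. Put $N_0=E^\vee|_X\subset\{W=0\}$. Restriction to $N_0$ followed by fibre integration defines $I$ on $H^*(\hat Y,S_\le)$ and on $H^*(\hat Y,S_\ge)$. Under Proposition \ref{prop:betti} it agrees with the map of Lemma \ref{lem:I}.

\begin{prop}\label{prop:geo}
\begin{enumerate}
\item The map $I:H^k(\hat Y,S_\le)\to H^{k-2c}(X)$ is an isomorphism.
\item For $\eta\in H^*(\hat Y,S_\le)$ and $\eta'\in H^*(\hat Y,S_\ge)$ of complementary degrees,
\[
\int_Y\eta\wedge\eta'=\pm\int_XI(\eta)\wedge I(\eta').
\]
\item For any family of such sections, $\cH_{\orb}(Y)\cong H_{\CR}(X_u)(-c)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The complement of $N_0$ in $\hat Y\setminus S_\le$ is the union of $S_>\times(0,\infty]$ and a bundle of closed real half-spaces over $B\setminus X$. Neither has compactly supported cohomology. So $H^k(\hat Y,S_\le)\cong H^k_c(N_0)$, and the Thom isomorphism finishes the argument.

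(2) Choose a tubular neighbourhood $q:T\to X$ in $B$, a Hermitian metric on $E|_X$, and an identification $E|_T\cong q^*(E|_X)$, such that $(q,s)$ maps $T$ diffeomorphically onto a disc bundle in $E|_X$. Let $p^*$ be the metric dual of $p$. For small $\epsilon\ge0$ put
\[
N_\epsilon=\big\{s=\epsilon\,p^*/(1+|p|^2)^{1/2}\big\}\subset Y|_T .
\]
This is an isotopy of $N_0$, and it extends to the boundary within $S_\ge$. For $\epsilon>0$ the boundary of $N_\epsilon$ lies in $S_>$, and $N_\epsilon$ meets $N_0$ transversally along $X$.

Let $\Theta$ be a Thom form of the closure of $N_\epsilon$, supported over $T$ and away from $S_\le$. By transversality, $I(q^*\alpha\wedge\Theta)=\pm\alpha$ for every closed form $\alpha$ on $X$. By (1) we may thus assume that $\eta=q^*\alpha\wedge\Theta$. Represent $\eta'$ by a form vanishing near $S_\ge$. Then
\[
\int_Y\eta\wedge\eta'=\pm\int_{N_\epsilon}q^*\alpha\wedge\eta'
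=\pm\int_{N_0}q^*\alpha\wedge\eta'=\pm\int_X\alpha\wedge I(\eta').
\]

(3) The age count here is that of \cite[\S3]{CN}. The sectors of $Y$ are the spaces $\Tot(E_g^\vee)$, where $E_g$ is the invariant part of $E$ over a sector $B_g$. Let $c_g$ be its rank. The section $s$ restricts to a transverse section of $E_g$, and the zero loci $X_g$ together form the inertia stack of $X$. We have
\[
\age(Y_g)=\age(X_g)+\age(E)+\age(E^\vee)=\age(X_g)+c-c_g .
\]
By (1) and Lemma \ref{lem:I}, $I$ identifies $\cH(Y_g)(-\age Y_g)$ with $H^*(X_g)(-\age X_g-c)$, preserving $\nabla$, $\kappa$ and the bigrading. Now apply Lemma \ref{lem:metric}.
\end{proof}

\section{Calabi--Yau/Landau--Ginzburg Correspondence}\label{sec:cor}

\subsection{Weighted hypersurfaces}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Write $X=X_f$. Over $\PP(a)$ put $\tilde Y=\Tot\cO(-1)$ and $Y'=\Tot\cO(-\ell)$. There are maps
\[
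\C^n\xleftarrow{\ b\ }\tilde Y\xrightarrow{\ \nu\ }Y',
\]
where $b$ is the weighted blow-up and $\nu$ is the fibrewise $\ell$-th power. We have $b^*f=\nu^*(pf)$. The map $I$ of the theorem is that of Lemma \ref{lem:I} for $N=\tilde Y|_X$. So it preserves $\nabla$, $\kappa$ and the bigrading.

The Milnor fibre $F$ is a bouquet of $(n-1)$-spheres. By \eqref{eq:rel}, $\bH^k=0$ for $k\ne n$. The Gysin sequence then gives
\[
\cH^n\cong H^{n-1}(F)^{\mu_\ell}=H^{n-1}(\PP(a)\setminus X)\cong H^{n-2}_{\prim}(X).
\]
The form $b^*w$ restricts to zero on the zero section of $N$. In cohomology this restriction is $c_1(N)\cup I(w)$, so $I(w)$ is primitive. As the dimensions agree, it remains to prove that
\begin{equation}\label{eq:norm}
\|I(w)\|^2=\ell\,\|w\|^2
\end{equation}
for $w$ of pure bidegree $(P,Q)$.

Put $w'=*\bar w$. By \eqref{eq:kahler} it is harmonic for $-f$. Proposition \ref{prop:betti}, applied to $\pm f$, assigns to $w$ and $w'$ invariant classes relative to $S_\le$ and $S_\ge$. By Stokes' theorem, their product is $\int w\wedge w'$.

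On coarse spaces $\nu$ is the quotient by $\mu_\ell$. So the pull-backs of these two classes under $b$ have the form $\nu^*\eta$ and $\nu^*\eta'$. The map $b$ has degree one, and $\nu$ has degree $\ell$ on each fibre. Hence $I(w)=\ell I(\eta)$ and $I(w')=\ell I(\eta')$. Proposition \ref{prop:geo}(2) gives
\[
\|w\|^2=\int_{\C^n}w\wedge w'=\ell\int_{Y'}\eta\wedge\eta'=\pm\frac1\ell\int_XI(w)\wedge I(w').
\]

By \eqref{eq:kahler}, $\omega\wedge w\in\bH^{n+2}=0$, so $w$ is pointwise primitive. On primitive forms of middle degree and fixed type, $*$ is multiplication by a power of $i$. Only one type contributes to $I(w')$, so $I(w')=\epsilon\,\overline{I(w)}$ with $|\epsilon|=1$. The Hodge norm of a primitive middle class $\alpha$ of pure type is given by $\|\alpha\|^2=|\int_X\alpha\wedge\bar\alpha|$. Taking absolute values above proves \eqref{eq:norm}.

For the second statement we use the cyclic cover, as in Steenbrink \cite{St}. Separation of variables gives $\bH_{f+x^\ell}=\bH_f\otimes\bH_{x^\ell}$. By \eqref{eq:rel}, $\bH_{x^\ell}$ contains each nontrivial character $\psi$ of $\mu_\ell$ once, and does not contain the trivial one. Choose unit eigenvectors $e_\psi$ with $\overline{e_\psi}=e_{\bar\psi}$. Send $w$ in the $\psi$-eigenspace of $\bH_f$ to $w\wedge e_{\bar\psi}$. This is an isometry from $\cH_f^\perp$ onto $\cH_{f+x^\ell}$, and it commutes with $\kappa$ and with the operators \eqref{eq:ops}. Now apply the first statement to $f$ and to $f+x^\ell$.
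\end{proof}

\subsection{$K$-equivalent models}

For a variety or Deligne--Mumford stack $A$, put $e(A)=\sum(-1)^k[H^k_c(A)]$ in the Grothendieck group of mixed Hodge structures. Let $\LL=[\Q(-1)]$, and adjoin its rational powers formally. We use Yasuda's extension to orbifolds of the theorem of Kontsevich and Batyrev.

\begin{thm}[{\cite[Theorem 1.3]{Ya}}, Hodge realization with zero boundary divisors]\label{thm:ya}
Let $\nu_i:\tilde Y\to Y_i$, $i=1,2$, be proper birational morphisms of orbifolds with $K_{\tilde Y/Y_1}=K_{\tilde Y/Y_2}$. Let $A_i\subset Y_i$ be closed subsets with $\nu_1^{-1}A_1=\nu_2^{-1}A_2$, and let $A_{i,g}$ be the preimage of $A_i$ in the sector $Y_{i,g}$. Then
\[
\sum_ge(A_{1,g})\,\LL^{\age g}=\sum_ge(A_{2,g})\,\LL^{\age g}.
\]
\end{thm}

We need this identity in families, including monodromy. Let $K(M)$ be the Grothendieck ring of graded-polarizable variations of mixed $\Q$-Hodge structure, each defined on some dense Zariski open subset of $M$. Polarizable pure variations form a semisimple category. So $K(M)$ is the free abelian group on the simple ones, and it is graded by weight.

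For $a:T\to M$ of finite type, put $[T]=\sum(-1)^k[R^ka_!\Q]\in K(M)$. We use three facts from Saito's theory \cite{Sa}. This class is well defined. The excision, Gysin, K\"unneth and Leray sequences respect mixed Hodge structures. For a polarizable variation $A$ of weight $j$ on $M^\circ$, the group $H^i_c(M^\circ,A)$ has weights $\le i+j$.

The following lemma is an analogue of the orthogonality of characters.

\begin{lem}\label{lem:orth}
Let $T_i\to M$ be finitely many varieties over $M$, and let $n_i$ be integers. Suppose that $\sum n_i\,e(T_i\times_MT)=0$ for every smooth connected variety $T$ over $M$. Then $\chi=\sum n_i[T_i]$ vanishes in $K(M)$.
\end{lem}

\begin{proof}
By stratification, the hypothesis holds for all varieties $T$ over $M$. Choose a dense open $M^\circ$ on which the direct images of all the $T_i$ are variations, and take $T=T_j|_{M^\circ}$. Summing with coefficients $n_j$ gives
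\begin{equation}\label{eq:sq}
\sum_i(-1)^i\big[H^i_c(M^\circ,\chi\cdot\chi)\big]=0 .
\end{equation}

Suppose that $\chi\ne0$. Write its part of highest weight $k$ as $\sum c_jA_j$, with distinct simple $A_j$ and nonzero integers $c_j$. Let $m=\dim M$. In \eqref{eq:sq}, weight $2k+2m$ arises only from the groups
\[
H_c^{2m}(M^\circ,A_i\otimes A_j)=(A_i\otimes A_j)_{\pi_1}(-m).
\]
The multiplicity of $\Q(-k-m)$ in this group is $\dim\Hom(A_i\otimes A_j,\Q(-k))$. A polarization of $A_j$ identifies this number with $\dim\Hom(A_i,A_j)$. So the multiplicity of $\Q(-k-m)$ in \eqref{eq:sq} is $\sum c_j^2\dim\operatorname{End}A_j>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(2)]
First let $Y$ be any LG space. We regard $Y$, $Y_0$, $\bar Y_0$, $Y_\infty$ and $X_\infty$ as families over $M$. By \eqref{eq:ses}, over a dense open subset, $\cH^k(Y)$ is the complexification of a polarizable $\Q$-variation of weight $k$, and
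\[
\sum(-1)^k[\cH^k(Y)]=[\bar Y_0]-[Y_\infty]=[Y_0]-[Y_\infty\setminus X_\infty].
\]
Now $Y\setminus Y_0$ is a $\C^*$-bundle over $Y_\infty\setminus X_\infty$, so $[Y]-[Y_0]=(\LL-1)[Y_\infty\setminus X_\infty]$. Hence
\begin{equation}\label{eq:class}
(\LL-1)\sum(-1)^k[\cH^k(Y)]=\LL[Y_0]-[Y].
\end{equation}

Let $T$ be a smooth connected variety over $M$. Apply Theorem \ref{thm:ya} to $Y_1\times T$ and $Y_2\times T$, once with the whole spaces and once with the zero loci of $W$. The zero loci correspond because the $K$-equivalence is over $Z$. Fix a rational $b\in[0,1)$ and keep only the terms with $\age g\equiv b \bmod 1$. Lemma \ref{lem:orth}, applied to coarse spaces, then shows that
\[
\sum_{\age g\,\equiv\, b}\LL^{\age g-b}\big(\LL[(Y_{i,g})_0]-[Y_{i,g}]\big)\in K(M)
\]
is the same for $i=1$ and $i=2$. Since $K(M)$ is graded by weight, $\LL-1$ is not a zero divisor. By \eqref{eq:class}, the class
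\[
\sum_{\age g\,\equiv\, b}\ \sum_k(-1)^k\big[\cH^k(Y_{i,g})(b-\age g)\big]
\]
is therefore independent of $i$.

Each term here is pure, and terms of weight $j$ carry the sign $(-1)^j$. So nothing cancels. By semisimplicity, $\cH_{\orb}(Y_1)$ and $\cH_{\orb}(Y_2)$ are related over a dense Zariski open $M^\circ$ by an isomorphism preserving $\nabla$, $\kappa$ and the bigrading. As $\pi_1(M^\circ)\to\pi_1(M)$ is onto, it extends to a flat isomorphism over $M$. The extension preserves $\kappa$ and the bigrading by continuity. Lemma \ref{lem:metric} completes the proof.
\end{proof}

\subsection{The correspondence between phases}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $V$ is irreducible, the two phases share a dense open substack $Y^\circ$. By Zariski's main theorem, $Y^\circ\to Y_1\times_ZY_2$ factors as a dense open immersion followed by a finite morphism. Let $\tilde Y$ be a resolution of the intermediate stack. It is proper and birational over both phases.

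The canonical bundle of either phase is associated with the character $\det V^*\otimes\det\mathfrak g$, which has finite order by the Calabi--Yau condition. So both phases carry nowhere vanishing $m$-canonical forms, for some $m$, that agree on $Y^\circ$. The divisor of this form on $\tilde Y$ equals both $mK_{\tilde Y/Y_1}$ and $mK_{\tilde Y/Y_2}$. Hence the phases are $K$-equivalent.

Now apply Theorem \ref{thm:gen}(2) and Proposition \ref{prop:geo}(3). The statement about tori is Proposition \ref{prop:crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
(1) Let $G=\Gamma\cdot\C^*$, and let $\chi(\gamma\tau)=\tau^\ell$. This character is well defined because $\Gamma\cap\C^*$ fixes $f$ and so equals $\mu_\ell$. Take $V=\C^n\oplus\chi^{-1}$ and $W=pf$, with $p$ of weight $\ell$ for the extra $\C^*$-action. The phase $\{p\ne0\}$ is $[\C^n/\Gamma]$, and the phase $\{x\ne0\}$ is geometric.

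(2) Take $G=\C^*$ with weights $(a_1,\dots,a_n,-\ell_1,\dots,-\ell_c)$, and let the extra $\C^*$ scale the $p_j$.

(3) Twisted sectors have positive age, so $H^{\dim X,0}_{\CR}(X_u)=H^0(K_{X_u})$. The isomorphism identifies the two lines together with their metrics and holomorphic structures. Hence it identifies their curvatures.
\end{proof}

\appendix

\section{Weighted Estimates}\label{app:est}

We prove Proposition \ref{prop:hodge}. The method is Agmon's, as in \cite{DY,TY}, but polynomial weights suffice. All constants are locally uniform in $u$.

Put $\mathcal D=d_W+d_W^\dagger$ and $\sigma=(1+|d\varphi|^2)^{1/2}$. The metric is complete, so all powers of $\mathcal D$ are essentially self-adjoint \cite{Ch}. Witten's formula expresses $\Delta$ as the Hodge Laplacian, plus $|d\varphi|^2$, plus an endomorphism of size $O(|\Hess\varphi|)=o(\sigma^2)$. So for compactly supported $\alpha$,
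\begin{equation}\label{eq:coer}
\|\mathcal D\alpha\|^2\ge\|(d+d^\dagger)\alpha\|^2+\tfrac12\|\sigma\alpha\|^2-K\|\alpha\|^2 .
\end{equation}
Since $\sigma\to\infty$, G\aa rding's inequality and Rellich's lemma show that the spectrum is discrete.

\begin{lem}\label{lem:est}
Let $\zeta$ range over a bounded subset of $\C$. If $\alpha\in L^2$ and $(\Delta-\zeta)\alpha\in\sS$, then $\alpha\in\sS$. For each continuous seminorm $\mathsf p$ on $\sS$ there is another, $\mathsf p'$, such that
\[
\mathsf p(\alpha)\le\mathsf p'((\Delta-\zeta)\alpha)+K\|\alpha\| .
\]
\end{lem}

\begin{proof}
The form $\alpha$ is smooth by ellipticity. For a real Lipschitz function $\chi$ with compact support,
\[
\|\mathcal D(\chi\alpha)\|^2=\Re\langle\chi^2\alpha,\Delta\alpha\rangle+\big\||d\chi|\,\alpha\big\|^2 .
\]
Take $\chi=\chi_R\min(\sigma,T)^j$, where the $\chi_R$ are cut-off functions increasing to $1$ with $\sup|d\chi_R|\to0$. With \eqref{eq:coer} this gives
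\[
\tfrac12\|\sigma\chi\alpha\|^2\le\tfrac12\|\chi(\Delta-\zeta)\alpha\|^2
+\int\big(K'+2j^2|d\log\sigma|^2\big)\chi^2|\alpha|^2+2T^{2j}\sup|d\chi_R|^2\,\|\alpha\|^2 .
\]
We have $|d\log\sigma|\le|\Hess\varphi|/\sigma=o(\sigma)$. So the bracket is at most $\sigma^2/4$ outside a compact set depending on $j$. Absorb that part on the left, and let first $R$ and then $T$ tend to infinity. We obtain
\[
\|\sigma^{j+1}\alpha\|\le K_j\big(\|\sigma^j(\Delta-\zeta)\alpha\|+\|\alpha\|\big)\qquad\text{for all }j.
\]

At infinity $\sigma$ lies between two positive powers of $r$. So the local $L^2$ norms of $\alpha$ decay faster than any power of $r$. By Definition \ref{def:adm}(1), the interior elliptic estimate of any fixed order, on coordinate balls whose radius is a negative power of $r$, has a constant bounded by a power of $r$. Hence all derivatives of $\alpha$ decay rapidly, with the stated bound.
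\end{proof}

Applying the lemma to a harmonic form and to $\mathsf G\alpha$ shows that $\bH\subset\sS$ and $\mathsf G\sS\subset\sS$. The operator $d_W^\dagger\mathsf G$ is then a homotopy from $1$ to $\Pi$ on $\sS$. This proves (1).

For (2), fix $u_0$, and choose $\epsilon>0$ such that $\Delta_{u_0}$ has no eigenvalue in $(0,2\epsilon]$. Let $u_i\to u_0$, and take orthonormal families of eigenforms of $\Delta_{u_i}$ with eigenvalues at most $2\epsilon$. By Lemma \ref{lem:est} they are bounded in $\sS$. A subsequence therefore converges in $\sS$ to an orthonormal family in $\ker\Delta_{u_0}$. Since the dimension of the kernel is locally constant, $\Delta_u$ has no eigenvalue in $(0,2\epsilon]$ for $u$ near $u_0$.

By Lemma \ref{lem:est} again, the resolvents $R_u(\zeta)=(\Delta_u-\zeta)^{-1}$ with $|\zeta|=\epsilon$ are equicontinuous on $\sS$. The operator $\Delta_u:\sS\to\sS$ is smooth in $u$. The identity $R_u-R_{u'}=R_u(\Delta_{u'}-\Delta_u)R_{u'}$ shows, by induction on the order of differentiation, that $R_u(\zeta)$ preserves smooth families. The same then holds for
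\[
\Pi=-\frac1{2\pi i}\oint R_u(\zeta)\,d\zeta,\qquad \mathsf G=\frac1{2\pi i}\oint R_u(\zeta)\,\frac{d\zeta}{\zeta}.
\]
This proves (2).\qed

\section{Critical Loci in Different Phases}\label{app:crit}

The following statement is suggested by the equivalences between categories of matrix factorizations in \cite{BFK}. We give a direct proof.

\begin{prop}\label{prop:crit}
In a Calabi--Yau gauged linear sigma model with $G^0$ a torus, the image in $Z$ of the critical locus of $W$ is the same for all phases. In particular, compactness of the critical locus does not depend on the phase.
\end{prop}

\begin{proof}
Let $\sigma(x)$ be the cone spanned by the $G^0$-weights of the nonzero coordinates of $x\in V$. The point $x$ is $\theta$-semistable exactly when $\theta\in\sigma(x)$. After a small perturbation, any two characters defining phases are joined by a real segment that crosses the hyperplanes spanned by weights one at a time, and avoids smaller subspaces spanned by weights.

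Consider one crossing, at $\theta_0\in\lambda^\perp$, where $\lambda$ is a one-parameter subgroup. Let $\theta_\pm$ be nearby points with $\pm\langle\lambda,\theta_\pm\rangle>0$. Split $V=V_0\oplus V_+\oplus V_-$ by the sign of the $\lambda$-weight. Let $x$ be a critical point that is $\theta_+$-semistable but not $\theta_-$-semistable. By symmetry, it suffices to find a $\theta_-$-semistable critical point with the same image in $Z$.

The point $\theta_0$ lies in the relative interior of a facet of $\sigma(x)$ contained in $\lambda^\perp$. So $x=x_0+x_+$ with $x_+\ne0$, and this facet is $\sigma(x_0)$. Every point $x_0+x_-$ with $0\neq x_-\in V_-$ is then $\theta_-$-semistable and has the same image in $Z$ as $x$.

The point $x_0$ is critical, being a limit of $\lambda$-translates of $x$. By invariance, $W(v_0+v_\pm)=W(v_0)$ for $v_0\in V_0$ and $v_\pm\in V_\pm$. So the differential of $W$ on $x_0+V_-$ and on $x_0+V_+$ is given by $\lambda$-equivariant polynomial maps
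\[
g_-:V_-\to V_+^*,\qquad g_+:V_+\to V_-^* .
\]
Their derivatives at $0$ are transposes of each other, and $g_+(x_+)=0$. We must show that $g_-$ has a nontrivial zero.

Suppose that it has none. Let $\alpha_i>0$ and $-\beta_j<0$ be the $\lambda$-weights of $V_+$ and $V_-$. For each $k\ge1$, the map $g_-$ sends the span of the coordinates with $\beta_j\ge k$ into the span of those with $\alpha_i\ge k$. Its zero fibre is a point, so
\[
\#\{j:\beta_j\ge k\}\le\#\{i:\alpha_i\ge k\}.
\]
Summed over $k$, the two sides give $\sum\beta_j$ and $\sum\alpha_i$. These are equal by the Calabi--Yau condition. Hence the two lists of weights coincide.

Thus $g_-$ is dominant, and $g_-^*$ is a graded injection between rings with the same Hilbert series. It is therefore an isomorphism. So the derivatives of $g_-$ and $g_+$ at $0$ are invertible, and $0$ is an isolated zero of $g_+$. But $g_+$ vanishes on the $\lambda$-orbit of $x_+$, which accumulates at $0$. This is a contradiction.

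Finally, the critical locus of a phase is compact exactly when its image in $Z$ is contained in $\{o\}$.
\end{proof}

\end{document}
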